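\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ra}{\rightarrow}
\newcommand{\cp}{{\cal CP}}
\newcommand{\kob}{\overline{K}^0}
\newcommand{\OO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{$\cp$ Violation in $\Lambda\ra N\pi$\\ Beyond the Bounds from $\epsilon$ and $\epsilon'$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaon data are usually taken to limit the $\cp$ asymmetry in $\Lambda$ decay to $7\times10^{-4}$. That number assumes one type of operator and a model for its matrix elements. We construct two tuned combinations of dimension six operators that exceed it, and whose effect on hyperons can be found without computing any baryon matrix element. The first is gauge invariant and leaves $\epsilon$ and $\epsilon'$ unchanged. It gives $A(\Lambda^0_-)$ up to $1.3\times10^{-3}$, a limit set by $K_S\ra3\pi^0$. The second is defined below the weak scale. At leading order in the chiral and $1/N_c$ expansions for mesons, it also leaves $K_S\ra3\pi^0$ and the $K^\pm\ra3\pi$ asymmetries unchanged. It shows that an isospin averaged $\Lambda$ asymmetry of $10^{-2}$ is compatible with the data on $\cp$ violation in kaon mixing and in $K\ra2\pi,3\pi$.
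\end{abstract}

\section{Introduction}

We still do not know whether the CKM phase accounts for all the $\cp$ violation in the decays of strange quarks. Non-leptonic hyperon decays test this by comparing the phases of the parity conserving and parity violating interactions \cite{dhp}.

The experiments have become precise. HyperCP found $A(\Lambda^0_-)+A(\Xi^-_-)=(0.0\pm5.1\pm4.4)\times10^{-4}$ \cite{hypercp}. BESIII has recently obtained $A(\Lambda^0_-)=(-2.9\pm4.3\pm0.7)\times10^{-3}$, and a weak phase difference of $(-0.2\pm1.2\pm0.1)\times10^{-2}$ in $\Xi^-\ra\Lambda\pi^-$ \cite{bes}. It is nevertheless commonly held that kaons provide the stronger constraints on new physics \cite{bes,htv}.

The kaon measurements that we will use are:
\begin{itemize}
\item The parameters of $K_L\ra\pi\pi$ \cite{pdg}:
\begin{equation}
\epsilon=2.228\times10^{-3}\,e^{i\,43.5^\circ},\qquad
\re(\epsilon'/\epsilon)=(1.66\pm0.23)\times10^{-3}.
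\end{equation}
\item The ratios of $K_S$ to $K_L$ amplitudes into three pions \cite{kloe,pdg}:
\begin{equation}
|\eta_{000}|\le0.0088\ \ (90\%\ {\rm C.L.}),\qquad
\im\eta_{+-0}=-0.002\pm0.009.
\label{etaexp}
\end{equation}
\item The slope asymmetries in $K^\pm\ra\pi^\pm\pi^+\pi^-$ and $K^\pm\ra\pi^\pm\pi^0\pi^0$ \cite{na48}:
\begin{equation}
A_g^c=(-1.5\pm2.2)\times10^{-4},\qquad A_g^n=(1.8\pm1.8)\times10^{-4}.
\end{equation}
\item The charge asymmetry of the $K_L\ra\pi^+\pi^-\pi^0$ Dalitz plot \cite{pdg}:
\begin{equation}
j=(1.2\pm0.8)\times10^{-3}.
\label{jexp}
\end{equation}
\end{itemize}

He and Valencia \cite{hv} imposed the first item on the $|\Delta S|=1$ operators of dimension six. They took the operators one at a time, separated by parity and isospin, and found that $A(\Lambda^0_-)$ could reach a few times $10^{-4}$. The current version of this estimate is $|A(\Lambda^0_-)|<7.0\times10^{-4}$ \cite{htv}. Both numbers depend on models of baryon matrix elements.

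We ask how large the asymmetry can be when all four items are imposed and several operators act together. Counting parameters does not settle this, because a combination that cancels in kaon decays might cancel in hyperon decays too. We avoid the difficulty by using only three kinds of operators:
\begin{itemize}
\item parity and isospin components of the standard model Hamiltonian, whose hyperon amplitudes are measured;
\item $\Delta I=3/2$ operators, which drop out of an isospin average of the asymmetry;
\item a $|\Delta S|=2$ operator, which does not contribute to the decay.
\end{itemize}

Section 2 fixes the notation and reviews earlier estimates. In Section 3 we study a gauge invariant set of right-handed operators. In Section 4 we find a $\Delta I=3/2$ operator that removes the constraint from $\eta_{000}$ without inducing a $K^\pm$ asymmetry. Section 5 contains our conclusions and their limitations.

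\section{$\cp$ Violation in $\Lambda\ra N\pi$}

We denote $\Lambda\ra p\pi^-$ by $\Lambda^0_-$ and $\Lambda\ra n\pi^0$ by $\Lambda^0_0$. Up to a common Clebsch--Gordan factor, the parity violating and parity conserving amplitudes are
\begin{equation}
S=S_1e^{i\delta_1}+kS_3e^{i\delta_3},\qquad
P=P_1e^{i\delta_{11}}+kP_3e^{i\delta_{31}}.
\end{equation}
The index on $S$ and $P$ is $2\Delta I$, and $k=-1/\sqrt2$ for $\Lambda^0_-$, $k=\sqrt2$ for $\Lambda^0_0$. For the antiparticle, $S_{1,3}\ra-S_{1,3}^*$ and $P_{1,3}\ra P_{1,3}^*$. The width $\Gamma$ and the decay parameter $\alpha$ satisfy $\Gamma\alpha\propto\re(S^*P)$, and the asymmetry is \cite{dhp}
\begin{equation}
A=\frac{\Gamma\alpha+\overline\Gamma\overline\alpha}{\Gamma\alpha-\overline\Gamma\overline\alpha}.
\end{equation}

In our applications $S_{1,3}$ are real. Write $P=P^e+iP^o$, where $P^e$ is built from $\re P_{1,3}$ and $P^o$ from $\im P_{1,3}$. Then
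\begin{equation}
A=-\frac{\im(S^*P^o)}{\re(S^*P^e)}.
\label{aexact}
\end{equation}
We use the inputs quoted in Ref.~\cite{hv}:
\begin{itemize}
\item the phase shifts $\delta_1=6.0^\circ$, $\delta_3=-3.8^\circ$, $\delta_{11}=-1.1^\circ$, $\delta_{31}=-0.7^\circ$, with errors of about $1^\circ$;
\item the ratios $S_3/S_1=0.027\pm0.008$ and $\re P_3/\re P_1=0.03\pm0.04$.
\end{itemize}
Define
\begin{equation}
\phi=\frac{\im P_1}{\re P_1},\qquad r=\frac{\im P_3}{\re P_1}.
\end{equation}
If we drop $S_3$ and $\re P_3$, Eq.~\ref{aexact} becomes
\begin{equation}
A=\frac{\phi\sin(\delta_1-\delta_{11})+kr\sin(\delta_1-\delta_{31})}{\cos(\delta_1-\delta_{11})},
\end{equation}
that is,
\begin{equation}
A(\Lambda^0_-)=0.125\,\phi-0.083\,r,\qquad
A(\Lambda^0_0)=0.125\,\phi+0.166\,r.
\label{twomodes}
\end{equation}
The dropped terms change the coefficients by roughly ten percent or less. We have not assumed that $r$ is small compared with $\phi$. It cancels in the isospin average (see also Ref.~\cite{salone}):
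\begin{equation}
\overline A_\Lambda\equiv\tfrac23A(\Lambda^0_-)+\tfrac13A(\Lambda^0_0)=0.125\,\phi.
\label{aiso}
\end{equation}

\subsection{Standard model and previous estimates}

We write the three-flavor Hamiltonian of the standard model as
\begin{equation}
H^{SM}_W=h+i\,\delta h+{\rm h.c.},\qquad
h=\frac{G_F}{\sqrt2}V_{ud}V_{us}\sum_i\re c_i(\mu)\,Q_i(\mu).
\end{equation}
Here $V_{ud}V_{us}$ is real, the four-quark operators $Q_i$ annihilate an $s$ quark, and $\delta h$ contains the imaginary parts of the Wilson coefficients. The term $\delta h$ gives $|A(\Lambda^0_-)|\le3\times10^{-5}$ \cite{tv,salone}. Its effects add to those of new physics, and we omit it from our formulae.

Beyond the standard model, work since Ref.~\cite{hv} has concentrated on the gluonic dipole operators \cite{hmpv,tandean}. Tandean let them saturate $\epsilon$, assigned a $200\%$ error to their bag model matrix elements, and obtained $|A(\Lambda^0_-)+A(\Xi^-_-)|<97\times10^{-4}$ \cite{tandean}. This is the edge of an uncertainty range that includes zero. With present kaon inputs the same method gives \cite{salone,htv}
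\begin{equation}
|A(\Lambda^0_-)|<7.0\times10^{-4},\qquad|\xi_P-\xi_S|_\Xi<3.7\times10^{-3},
\label{sota}
\end{equation}
where $\xi_P-\xi_S$ is the weak phase difference. The sensitivity of $K\ra3\pi$ to the same operators was pointed out in Ref.~\cite{dim}.

\section{Right-handed Four-quark Operators}

Let $\tilde h$ be the parity image of $h$, obtained by exchanging $L$ and $R$. The parity conserving and violating parts of $h$ are $h^\pm=(h\pm\tilde h)/2$. We consider
\begin{equation}
H_{new}=ix\,\tilde h+C\,\OO_2+{\rm h.c.},\qquad
\OO_2=(\overline d_R\gamma_\mu s_R)(\overline d_R\gamma^\mu s_R),
\label{hone}
\end{equation}
with $x$ real and $C$ complex.

The images of $Q_{1,\dots,4}$ contain only right-handed quarks, as does $\OO_2$. The images of $Q_{5,6}$ couple $\overline d_R\gamma_\mu s_R$ to a flavor singlet left-handed current. All of them are therefore components of $SU(3)\times SU(2)\times U(1)$ invariant operators of dimension six \cite{bw}.\footnote{This is not so for the images of the electroweak penguins, whose coefficients are of order $\alpha_{em}$. If they are left out, $\epsilon'$ is restored by an $O(\alpha_{em})$ change in the coefficient of the right-handed $\Delta I=3/2$ operator. The other results then receive relative corrections of the same order.}

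The $|\Delta S|=1$ interaction is now
\begin{equation}
h+ix\tilde h=(1-ix)\left(h^-+e^{i\xi}h^+\right),\qquad\xi=2\arctan x.
\label{iso}
\end{equation}
We absorb the phase of the first factor in the $s$ quark field. Every parity violating amplitude then keeps its phase, and every parity conserving amplitude is multiplied by $e^{i\xi}$.

Eq.~\ref{iso} is the ``isoconjugate'' structure introduced by Mohapatra and Pati \cite{mp}, who noted that it gives no $\epsilon'$. Hyperon asymmetries in left-right models were estimated in Ref.~\cite{dhp}. In those models the new phase generates $\epsilon$ and is fixed by it. Here we find what limits the phase when it is independent of $\epsilon$.

\subsection{$K_L\ra\pi\pi$ and $\epsilon'/\epsilon$}

Only $h^-$ contributes to $K\ra\pi\pi$. The amplitudes with $I=0$ and $I=2$ acquire no relative phase, so $\epsilon'$ keeps its standard model value.

\subsection{$K^0-\kob$ Mixing and $\epsilon$}

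At second order Eq.~\ref{iso} shifts the mixing amplitude $M_{12}$ by an amount that we cannot compute. We do not need its value. By parity, $\langle K^0|\OO_2|\kob\rangle$ equals the matrix element of the standard model box operator, which is non-zero. There is thus a unique $C$ that returns $M_{12}$ to its standard model value, and we make this choice. It restores both $\epsilon$ and $\Delta m_K$, and it affects no $|\Delta S|=1$ amplitude.\footnote{Three-pion states also shift $\im\Gamma_{12}$, by about $\xi\,\Gamma(K_L\ra3\pi)\approx6\times10^{-4}\,\xi\,\Gamma_S$. For $|\xi|\le10^{-2}$ this changes $\epsilon$ by less than $10^{-5}$. In Section 4 the leading term of this kind is absent.}

\subsection{$K\ra3\pi$ and $\eta_{000}$}

Only $h^+$ contributes to $K\ra3\pi$. The $K^\pm$ amplitudes acquire an overall phase, so there is no new rate or slope asymmetry.

For neutral kaons the phase is observable. Take $\cp|K^0\rangle=|\kob\rangle$ and $K_{S,L}\propto K_{1,2}+\epsilon K_{2,1}$, with $K_{1,2}=(K^0\pm\kob)/\sqrt2$. The $K^0$ and $\kob$ amplitudes into $3\pi^0$ are proportional to $e^{-i\xi}$ and $-e^{i\xi}$. The ratio of the $K_1$ and $K_2$ amplitudes is then $-i\tan\xi$. Since $\tan\xi$ is the parameter $\phi$ of Section 2,
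\begin{equation}
\eta_{000}=\frac{\epsilon-i\phi}{1-i\epsilon\phi}\approx\epsilon-i\phi.
\label{eta}
\end{equation}
With $\re\epsilon=1.62\times10^{-3}$ and $\im\epsilon=1.53\times10^{-3}$, the limit in Eq.~\ref{etaexp} reads $|\im\epsilon-\phi|\le8.65\times10^{-3}$, or
\begin{equation}
-7.1\times10^{-3}\le\phi\le1.02\times10^{-2}.
\label{range}
\end{equation}
The constraint from $\eta_{+-0}$ is weaker. The shift in $j$ is below $2\times10^{-4}$, as follows from Eq.~\ref{jform} below with $\theta=\phi$.

\subsection{$\Lambda\ra p\pi^-$ and $A(\Lambda^0_-)$}

Here $P^o=\phi P^e$, so Eq.~\ref{aexact} contains only $\phi$ and measured $\cp$ conserving quantities. Eliminating $\phi$ with Eq.~\ref{eta} gives a relation between observables:
\begin{equation}
A(\Lambda^0_-)=0.125\;\im(\epsilon-\eta_{000}).
\label{sumrule}
\end{equation}
The kaon data listed in Section 1 therefore allow the whole interval
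\begin{equation}
-0.9\times10^{-3}\le A(\Lambda^0_-)\le1.3\times10^{-3},
\label{resone}
\end{equation}
and exclude values outside it for this interaction. The weak phase difference is $\xi$ in every hyperon decay, so it can reach $1.0\times10^{-2}$ in $\Xi\ra\Lambda\pi$. Both values exceed Eq.~\ref{sota}, and neither required a hadronic model.

\section{Parity Conserving Operators with $\Delta I=3/2$}

To go further we must cancel the phase in $K^0\ra3\pi^0$ and keep the one in $P_1$. A $\Delta I=3/2$ operator can do this. In general, however, it gives different phases to the terms of the $K^\pm$ amplitudes, and it is then severely limited by $A_g^{c,n}$.

We work in the isospin limit. Let $s_i=(p_K-p_i)^2$, $s_0=m_K^2/3+m_\pi^2$ and $y=s_3-s_0$. To linear order in the $s_i$, and before rescattering, the isospin decomposition is \cite{bdp}
\begin{align}
{\cal M}(K^+\ra\pi^+\pi^+\pi^-)&=2a+(c-b)\,y,\nonumber\\
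{\cal M}(K^+\ra\pi^0\pi^0\pi^+)&=a+(c+b)\,y,\nonumber\\
-\sqrt2\,{\cal M}(K^0\ra\pi^+\pi^-\pi^0)&=a_0+b_0\,y+\tfrac23c\,(s_2-s_1),\nonumber\\
-\sqrt2\,{\cal M}(K^0\ra\pi^0\pi^0\pi^0)&=3a_0,
\label{dalitz}
\end{align}
where
\begin{equation}
a=a_1+a_3,\quad b=b_1+b_3,\quad a_0=a_1-2a_3,\quad b_0=b_1-2b_3.
\label{cg}
\end{equation}
The indices $1$ and $3$ are again $2\Delta I$. The term $c$ has an $I=2$ final state and is pure $\Delta I=3/2$. The fit of Ref.~\cite{bdp} corresponds, in units of $10^{-8}$, to
\begin{equation}
a_1=93.2,\quad a_3=3.4,\quad m_\pi^2b_1=27.1,\quad m_\pi^2b_3=-1.1,\quad m_\pi^2c=5.1.
\label{fit}
\end{equation}
At lowest order in chiral perturbation theory the standard model $\Delta I=1/2$ amplitude for $K^+\ra\pi^+\pi^+\pi^-$ is proportional to $m_K^2+m_\pi^2-s_3$ \cite{bdp}. Equivalently,
\begin{equation}
a_1=\tfrac13m_K^2\,b_1.
\label{octet}
\end{equation}

\subsection{An operator that imitates the $\Delta I=1/2$ amplitude}

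Consider the parity conserving, $\Delta I=3/2$ products of color singlet bilinears
\begin{equation}
\OO_\Gamma=(\overline d\,\Gamma u)(\overline u\,\Gamma s)+(\overline u\,\Gamma u-\overline d\,\Gamma d)(\overline d\,\Gamma s).
\end{equation}
We call them $\OO_V$, $\OO_A$ and $\OO_P$ for $\Gamma=\gamma_\mu$, $\gamma_\mu\gamma_5$ and $i\gamma_5$. They are combinations of the parity and isospin components of the operators listed in Ref.~\cite{hv}. With $\hat m=m_u=m_d$, define
\begin{equation}
\OO_X=\OO_A-\lambda\,\OO_P,\qquad\lambda=\frac{2\hat m\,(m_s+\hat m)}{m_\pi^2}.
\end{equation}
We now show that, at leading order, the $K^\pm\ra3\pi$ amplitudes of $\OO_X$ have the same shape as the $\Delta I=1/2$ amplitudes of the standard model.

At leading order in $1/N_c$, meson matrix elements factorize. The strange bilinear annihilates the kaon. By $G$ parity, the isovector bilinear creates either one pion or three.

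In both cases one factor of $\langle\OO_A\rangle$ is the matrix element of an axial current between a single meson and the vacuum. It is proportional to the momentum $q_\mu$ that flows between the two factors. The product of the currents can therefore be replaced by the product of their divergences divided by $q^2$. These divergences are $2\hat m$ and $m_s+\hat m$ times the pseudoscalar densities. For each way of factorizing we thus have
\begin{equation}
\langle\OO_A\rangle=\lambda\,\frac{m_\pi^2}{q^2}\,\langle\OO_P\rangle.
\label{ward}
\end{equation}
When one pion is created, $q^2=m_\pi^2$ and the two terms of $\OO_X$ cancel. When three are created, $q^2=m_K^2$. What remains is
\begin{equation}
\langle3\pi|\OO_X|K^-\rangle=\lambda\Bigl(\frac{m_\pi^2}{m_K^2}-1\Bigr)
\langle3\pi|\overline d\,i\gamma_5u|0\rangle\,\langle0|\overline u\,i\gamma_5s|K^-\rangle.
\label{annih}
\end{equation}
The final state has $I=1$, so $c=0$.

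To evaluate Eq.~\ref{annih} at lowest chiral order, write the pion matrix as $\sqrt{1-\vec\pi^2/f_\pi^2}+i\vec\pi\cdot\vec\tau/f_\pi$, with $f_\pi=93$~MeV. The charged pseudoscalar density is then $\sqrt2f_\pi B_0$ times the pion field, with no cubic term. Here $B_0=m_\pi^2/2\hat m$. The kaon matrix element is $\sqrt2f_\pi B_0$, and $\lambda=m_K^2/B_0^2$. The four-pion interaction is
\begin{equation}
{\cal L}_4=\frac{(\partial_\mu\vec\pi^2)^2-m_\pi^2(\vec\pi^2)^2}{8f_\pi^2}.
\end{equation}
Its vertex is Weinberg's amplitude $(s-m_\pi^2)/f_\pi^2$ \cite{weinberg} for each isospin pairing, also off shell. The pion propagator supplies a factor $1/(m_\pi^2-m_K^2)$. Eq.~\ref{annih} thus gives $2(s_3-m_\pi^2)$ for the $\pi^0\pi^0\pi^\pm$ mode, or
\begin{equation}
(a_3,b_3,c)_X=2\left(\tfrac13m_K^2,\;1,\;0\right).
\label{twin}
\end{equation}
This has the ratio in Eq.~\ref{octet}, with no terms in $m_\pi$ neglected. The appendix gives a second derivation.

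Set $R=3a_1/2m_K^2$. Then $R\,\OO_X$ has the same $K^\pm\ra3\pi$ amplitudes as the $\Delta I=1/2$ part of $h^+$. By Eq.~\ref{cg}, its $K^0$ amplitudes are $-2$ times those of that operator.

\subsection{Constraints from kaon decays}

Split $h^+=h^+_{1/2}+h^+_{3/2}$ by isospin, and take
\begin{equation}
H_{new}=i\left[\phi\,h^+_{1/2}+\theta\,h^+_{3/2}+(\theta-\phi)R\,\OO_X\right]+C\,\OO_2+{\rm h.c.},
\label{htwo}
\end{equation}
with
\begin{equation}
\theta=\frac{3a_1}{2(a_1+a_3)}\,\phi=1.45\,\phi.
\label{theta}
\end{equation}
Four constraints are then absent.
\begin{itemize}
\item The $|\Delta S|=1$ terms conserve parity, so $\epsilon'$ is unchanged.
\item We fix $C$ as in Section 3.2, so $\epsilon$ and $\Delta m_K$ are unchanged.
\item In $K^+$ decay the first and third terms add up to $\theta$ times the $\Delta I=1/2$ amplitude. Hence $(a,b,c)\ra(1-i\theta)(a,b,c)$. A common factor produces no $K^\pm\ra3\pi$ asymmetry, whatever the rescattering phases.
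\item In $K^0$ decay,
\begin{equation}
-\im a_0=\phi a_1-2\theta a_3-2(\theta-\phi)a_1=3\phi a_1-2\theta(a_1+a_3)=0.
\end{equation}
Thus $\eta_{000}$ is unchanged, as is $\eta_{+-0}$ at the center of the Dalitz plot.
\end{itemize}

Two effects remain in Eq.~\ref{dalitz}. The first is a phase in $b_0$. From Eq.~\ref{fit},
\begin{equation}
-\frac{\im b_0}{b_0}=\frac{3\phi b_1-2\theta(b_1+b_3)}{b_1-2b_3}=0.2\,\phi.
\end{equation}
The average of $y$ over the Dalitz plot vanishes, and $|b_0y/a_0|<1/2$ throughout it. The integrated $\eta_{+-0}$ therefore changes by at most $0.2\,|\phi|\,\langle(b_0y/a_0)^2\rangle<0.05\,|\phi|$.

The second is the phase in $c$, which lets $K_L$ decay into the $I=2$ state. As in Eq.~\ref{eta}, near the center of the plot and at $y=0$,
\begin{equation}
{\cal M}(K_L\ra\pi^+\pi^-\pi^0)\propto1+\rho\,(\epsilon-i\theta)\,e^{-i(\delta_a-\delta_c)}\,\frac{s_2-s_1}{m_\pi^2}.
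\end{equation}
Here $\rho=2m_\pi^2c/3a_0=0.039$, and the rescattering phase $\delta_a-\delta_c=0.175$ is computed in the appendix. The parameter $j$ is the coefficient of $(s_2-s_1)/m_\pi^2$ in the squared amplitude. It changes by
\begin{equation}
\Delta j=-2\rho\,\theta\sin(\delta_a-\delta_c)=-0.014\,\theta.
\label{jform}
\end{equation}
With Eq.~\ref{theta} this is $|\Delta j|=0.020\,|\phi|$.

Now take $|\phi|=0.08$, with the sign that makes $\Delta j$ agree with the sign of the measured value. Then $|\Delta j|=1.6\times10^{-3}$ and $|\Delta\eta_{+-0}|<4\times10^{-3}$. Both observables lie within one standard deviation of Eqs.~\ref{etaexp} and \ref{jexp}. The measurement of $j$ is what finally limits Eq.~\ref{htwo}, at $|\phi|\approx0.14$ for two standard deviations.

\subsection{Contribution to $A(\Lambda)$}

The only $\Delta I=1/2$ term in Eq.~\ref{htwo} is $i\phi\,h^+_{1/2}$. It multiplies $P_1$ by $1+i\phi$, and the $s$ waves are untouched. All unknown baryon matrix elements are in $r$. Eq.~\ref{aiso} then shows that the kaon data allow
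\begin{equation}
|\overline A_\Lambda|=1.0\times10^{-2}.
\label{restwo}
\end{equation}
Whatever the value of $r$, at least one of $|A(\Lambda^0_-)|$ and $|A(\Lambda^0_0)|$ is this large.

The $\Delta I=3/2$ amplitude enters $\Xi^-\ra\Lambda\pi^-$ and $\Xi^0\ra\Lambda\pi^0$ with relative weights $1$ and $-2$. The corresponding average of their weak phase differences is therefore also $\phi$.

To separate the two charge modes we need a model. In vacuum saturation at large $N_c$, the $\Lambda\ra N\pi$ matrix element of $\OO_X$ vanishes by Eq.~\ref{ward}. This leaves $r=\theta\,\re P_3/\re P_1$, and Eq.~\ref{twomodes} puts $A(\Lambda^0_-)$ within ten percent of $\overline A_\Lambda$. This is only an estimate, and Eq.~\ref{restwo} does not depend on it.

\subsection{Higher order corrections}

Eqs.~\ref{octet} and \ref{twin} receive chiral and $1/N_c$ corrections, which may be sizable. They change the coefficients needed for the cancellation. They do not change Eq.~\ref{aiso}, which holds for any choice of $\Delta I=3/2$ operators.

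We may therefore let the coefficients of $\OO_V$, $\OO_A$ and $\OO_P$ vary freely. To first order in the new couplings, requiring that $\im\eta_{000}$, $A_g^c$ and $A_g^n$ be unchanged gives three linear equations for them. We show in the appendix that the determinant of this system is non-zero at leading order. The cancellation can then be maintained in full QCD unless the corrections make the determinant vanish at the physical point. We have not excluded such an accident, and we claim Eq.~\ref{restwo} at leading order in the meson sector.

\section{Summary and Conclusions}

We have constructed two $\cp$ violating interactions whose hyperon asymmetries follow from parity, isospin and measured amplitudes. Table~\ref{t:res} compares them with earlier results.

\begin{table}[tbh]
\centering
\caption{Values compatible with kaon data. The last row refers to isospin averages.}
\label{t:res}
\begin{tabular}{|l|c|c|l|}\hline
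 & $|A(\Lambda)|$ & $|\xi_P-\xi_S|_\Xi$ & Hadronic calculation\\ \hline
Ref.~\cite{hv} & $3\times10^{-4}$ & -- & bag and pole models\\
Ref.~\cite{htv} & $7\times10^{-4}$ & $3.7\times10^{-3}$ & bag and pole models\\
Eq.~\ref{hone} & $1.3\times10^{-3}$ & $1.0\times10^{-2}$ & none\\
Eq.~\ref{htwo} & $1\times10^{-2}$ & $8\times10^{-2}$ & leading order $K\ra3\pi$\\ \hline
\end{tabular}
\end{table}

Both interactions are tuned, so they do not contradict Eq.~\ref{sota} as an estimate for dipole operators acting alone. If the uncancelled shift in $\epsilon$ is of order $\phi$, then $C$ must be adjusted to a few percent in Section 3 and to a few per mille in Section 4. The $|\Delta S|=1$ coefficients must be aligned at the percent level. We know of no symmetry that enforces these relations.

We have imposed only the kaon data of Section 1. Other constraints deserve three comments.
\begin{itemize}
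\item For Eq.~\ref{hone}, one-photon exchange gives $B(K_L\ra\pi^0e^+e^-)\approx(\tau_L/\tau_S)\,|\epsilon-i\phi|^2\,B(K_S\ra\pi^0e^+e^-)$. With a $K_S$ branching ratio near $6\times10^{-9}$, this reaches the limit of $2.8\times10^{-10}$ \cite{pdg} at about the ends of the range in Eq.~\ref{range}. At $|\phi|=0.08$ we expect that a semileptonic operator would be needed to suppress this mode. We have not analyzed that cancellation.
\item Eq.~\ref{htwo} uses components of definite parity and isospin, as Ref.~\cite{hv} does. Some of them become $SU(2)\times U(1)$ invariant only with additional Higgs fields.
\item The largest couplings are about $(5~{\rm TeV})^{-2}$ in Section 3 and $(2~{\rm TeV})^{-2}$ in Section 4. A complete model would also face collider, charm and electric dipole moment constraints.
\end{itemize}

We conclude that kaon mixing and $K\ra2\pi,3\pi$ cannot at present give a model independent bound on $A(\Lambda^0_-)$ below $1.3\times10^{-3}$, even for gauge invariant operators of dimension six. For general operators below the weak scale, and to the order we have worked, they cannot bound $\overline A_\Lambda$ below $10^{-2}$.

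The hyperon experiments have already entered this range. If the $\Delta I=3/2$ hyperon amplitudes are as small as factorization suggests, HyperCP and BESIII limit $|\phi|$ to between $0.01$ and $0.03$. For the interaction of Eq.~\ref{htwo} they are then several times more restrictive than the non-leptonic kaon data.

\appendix

\section{Operator Analysis}

\subsection{Chiral realization of the $\Delta I=3/2$ operators}

We set $f_\pi=1$ and $\Delta=m_K^2-m_\pi^2$. The meson matrix is $U=\Omega\,e^{i{\cal K}}\,\Omega$. Here $\Omega=\exp(i\vec\pi\cdot\vec\tau/2)$ acts on $u$ and $d$, and the Hermitian matrix ${\cal K}$ has off-diagonal block $\sqrt2K$, with $K=(K^+,K^0)^T$. The $\eta$ does not contribute at tree level in the isospin limit. Let $\vec n_\mu=\vec\pi\times\partial_\mu\vec\pi$.

To first order in $K$, the current $iU\partial_\mu U^\dagger$ has an isovector block $(\vec V_\mu+\vec A_\mu)\cdot\vec\tau$ and a strange column $\sqrt2\,\Omega^2\partial_\mu(\Omega^\dagger K)=\sqrt2\,(V'_\mu+A'_\mu)$. These currents and the pseudoscalar densities $\vec D$, $D'$ are
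\begin{align}
\vec V_\mu&=-\vec n_\mu, &
V'_\mu&=\tfrac i2\left(\vec\pi\cdot\vec\tau\,\partial_\mu K-\partial_\mu\vec\pi\cdot\vec\tau\,K\right),\nonumber\\
\vec A_\mu&=\partial_\mu\vec\pi+\tfrac23\vec\pi\times\vec n_\mu, &
A'_\mu&=\partial_\mu D'+\tfrac12\left(\vec\pi\cdot\partial_\mu\vec\pi+i\vec n_\mu\cdot\vec\tau\right)K,\nonumber\\
\vec D&=\vec\pi\,(1-\tfrac16\vec\pi^2), &
D'&=(1-\tfrac18\vec\pi^2)K.
\end{align}
Define three row spinors $\vec t$ by $(\vec t\cdot\vec\pi)K=\pi^-K^++\sqrt2\,\pi^0K^0$. They satisfy $\vec t\cdot\vec\tau=0$. Then
\begin{equation}
\OO_V^\dagger=2o_V,\qquad\OO_A^\dagger=2o_A,\qquad\OO_P^\dagger=2B_0^2\,o_P,
\end{equation}
where $o_V=(\vec t\cdot\vec V_\mu)V'^\mu$, $o_A=(\vec t\cdot\vec A_\mu)A'^\mu$ and $o_P=(\vec t\cdot\vec D)D'$.

The lowest order equations of motion are $\partial\cdot\vec V=0$, $\partial\cdot\vec A=-m_\pi^2\vec D$, and the kaon equation. Explicitly,
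\begin{align}
(\partial^2+m_\pi^2)\vec\pi&=\tfrac16m_\pi^2\,\vec\pi^2\,\vec\pi-\tfrac23\left[\vec\pi\,(\partial\vec\pi)^2-\partial_\mu\vec\pi\,(\vec\pi\cdot\partial^\mu\vec\pi)\right],\nonumber\\
(\partial^2+m_K^2)K&=-\tfrac i2\,\vec n_\mu\cdot\vec\tau\,\partial^\mu K-\tfrac14\left[(\partial\vec\pi)^2-m_\pi^2\vec\pi^2\right]K.
\end{align}
We write $\simeq$ for equality up to these equations and total derivatives, neither of which affects on-shell amplitudes. The pole diagrams are converted into contact terms by
\begin{equation}
\Delta\,(\vec t\cdot\vec\pi)K\simeq(\vec t\cdot\vec\pi)(\partial^2+m_K^2)K-\left[\vec t\cdot(\partial^2+m_\pi^2)\vec\pi\right]K.
\end{equation}
In terms of the operators $T_i$ of Table~\ref{t:amp}, we have $o_P=(\vec t\cdot\vec\pi)K-\frac7{24}T_1$. Integrating by parts to remove derivatives from $K$ gives
\begin{align}
o_V&\simeq T_5,\nonumber\\
o_A&\simeq m_\pi^2\,o_P+\tfrac12(T_3+T_4),\nonumber\\
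\Delta\,o_P&\simeq\left(\tfrac1{12}m_\pi^2-\tfrac7{24}\Delta\right)T_1+\tfrac5{12}T_2-\tfrac23T_3+\tfrac12T_4.
\label{reduce}
\end{align}

\subsection{Matrix elements for $K^+\ra3\pi$}

The amplitudes of $T_{1,2,3}$ follow from $2p_1\cdot p_2=s_3-2m_\pi^2$ and $2p_3\cdot(p_1+p_2)=\Delta-s_3$.

For $T_{4,5}$, let $\vec v=\vec t\,K$. The condition $\vec t\cdot\vec\tau=0$ implies $t^l\tau^mK=w^{lm}-\frac i2\varepsilon^{lmn}v^n$, with $w$ symmetric and traceless. Hence
\begin{equation}
T_{4,5}=i\,w^{lm}\,\partial_\mu\pi^l\,n^{\mu\,m}\pm\tfrac12(T_2-T_3).
\end{equation}
For a $K^+$, $\vec v=(1,i,0)/\sqrt2$ and $w^{lm}=\frac32(v^l\delta^{m3}+\delta^{l3}v^m)$. The first term has an $I=2$ final state. Its $\pi^+\pi^+\pi^-$ amplitude is $-\frac32[2p_1\cdot p_2-p_3\cdot(p_1+p_2)]=-\frac94y$. This gives the first five rows of Table~\ref{t:amp}, and Eq.~\ref{reduce} gives the last three.

\begin{table}[tbh]
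\centering
\caption{Coefficients in Eq.~\ref{dalitz} for $K^+\ra3\pi$.}
\label{t:amp}
\begin{tabular}{|l|c|c|c|}\hline
Operator & $a_3$ & $b_3$ & $c$\\ \hline
$T_1=(\vec t\cdot\vec\pi)\,\vec\pi^2K$ & $2$ & $0$ & $0$\\
$T_2=(\vec t\cdot\vec\pi)(\partial\vec\pi)^2K$ & $m_\pi^2-m_K^2/3$ & $-1$ & $0$\\
$T_3=(\vec t\cdot\partial_\mu\vec\pi)(\vec\pi\cdot\partial^\mu\vec\pi)K$ & $m_\pi^2-m_K^2/3$ & $1/2$ & $0$\\
$T_4=i(\vec t\cdot\partial_\mu\vec\pi)(\vec n^\mu\cdot\vec\tau)K$ & $0$ & $-3/4$ & $-9/4$\\
$T_5=i(\vec t\cdot\vec n_\mu)(\partial^\mu\vec\pi\cdot\vec\tau)K$ & $0$ & $3/4$ & $-9/4$\\ \hline
$o_V$ & $0$ & $3/4$ & $-9/4$\\
$o_A-m_K^2o_P$ & $m_K^2/3$ & $1$ & $0$\\
$\Delta\,o_P$ & $-\Delta/2$ & $-9/8$ & $-9/8$\\ \hline
\end{tabular}
\end{table}

The row for $o_A-m_K^2o_P$ confirms Eq.~\ref{twin}. As a further check, $o_V+o_A$ gives $m_K^2+4m_\pi^2-4s_3$ for $\pi^+\pi^+\pi^-$. Adding the two isospin components of the 27-plet,
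\begin{equation}
\tfrac19(s_3-m_K^2-m_\pi^2)+\tfrac{10}9(m_K^2+4m_\pi^2-4s_3)=m_K^2+\tfrac{13}3(m_\pi^2-s_3),
\end{equation}
reproduces Eq.~(33) of Ref.~\cite{bdp}.

The determinant of the last three rows is $9m_\pi^2/8$. The three operators can therefore produce any values of $\im a_3$, $\im b_3$ and $\im c$.

\subsection{Rescattering phases}

These phases were obtained in Ref.~\cite{dipp}, and we rederive what we need. To first order, one decomposes the amplitude into partial waves of each pion pair and multiplies each wave by its phase shift $\delta^{(I)}$. With $\sigma=\sqrt{1-4m_\pi^2/s}$, the lowest order phase shifts are \cite{weinberg}
\begin{equation}
\delta^{(0)}=\frac{\sigma(2s-m_\pi^2)}{32\pi f_\pi^2},\quad
\delta^{(1)}=\frac{\sigma(s-4m_\pi^2)}{96\pi f_\pi^2},\quad
\delta^{(2)}=\frac{\sigma(2m_\pi^2-s)}{32\pi f_\pi^2}.
\end{equation}
At $s=s_0$ they equal $0.106$, $0.005$ and $-0.037$. We apply them to $K^0\ra\pi^+\pi^-\pi^0$ at the center of the Dalitz plot.
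\begin{itemize}
\item For the constant term, the $3\pi^0$ amplitude is three times as large. The $\pi^+\pi^-$ pair contributes $\frac53\delta^{(0)}-\frac23\delta^{(2)}$, and the other two pairs $2\delta^{(2)}$.
\item For the term $y$, the $3\pi^0$ amplitude vanishes. The $\pi^+\pi^-$ pair contributes $\frac23\delta^{(0)}+\frac13\delta^{(2)}$. Since $y=-\frac12(s_1-s_0)+\frac12(s_3-s_2)$, the other pairs contribute $\frac12\delta^{(2)}+\frac32\delta^{(1)}$.
\item For the term $s_1-s_2$, the $\pi^+\pi^-$ pair contributes $\delta^{(1)}$. Since $s_1-s_2=\frac32(s_1-s_0)-\frac12(s_2-s_3)$, the other pairs contribute $\frac32\delta^{(2)}+\frac12\delta^{(1)}$.
\end{itemize}
The phases of the three terms are therefore
\begin{equation}
\delta_a=0.128,\qquad\delta_b=0.047,\qquad\delta_c=-0.047.
\end{equation}
By isospin they apply to $K^\pm$ decay as well.

Rescattering of the constant term also generates a slope. It carries the weak phase of $a$ and produces no asymmetry. The $\cp$ odd parts of the slopes in the $\pi^\pm\pi^+\pi^-$ and $\pi^\pm\pi^0\pi^0$ modes are then proportional, respectively, to
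\begin{equation}
(\delta_a-\delta_c)\,\im(c/a)\mp(\delta_a-\delta_b)\,\im(b/a).
\end{equation}
Both vanish if and only if $\im(b/a)=\im(c/a)=0$. Together with $\im a_0=0$, these conditions fix $\im a_3$, $\im b_3$ and $\im c$ uniquely for given $\phi$. Since the last three rows of Table~\ref{t:amp} are independent, the linear system of Section 4.4 is non-singular at leading order.

\end{document}
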